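\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\Sh}{\mathsf S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of the increasing supermartingale coupling]{A short construction of the increasing supermartingale coupling via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Couplings, supermartingales, convex hull, optimal transport}
\subjclass[2020]{Primary: 60G42; Secondary: 49Q22.}

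\begin{abstract}
Bayraktar, Deng and Norgilas (Ann. Appl. Probab. 33, 2023) proved that the increasing supermartingale coupling of two laws on the real line is carried by three explicit functions of the quantile level. Their proof reduces the problem to the construction of the left-curtain coupling by Hobson and Norgilas. We give a short, self-contained proof for arbitrary marginals, which includes the left-curtain case.

The functions are read off from the contact sets of a family of convex hulls. Their monotonicity properties hold because these sets are nested. The second marginal is identified by one inequality, which is immediate on the contact set and extends to the line by convexity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\mu$ and $\nu$ be probability measures on $\R$ with finite first moments. A supermartingale coupling of $\mu$ and $\nu$ is the law of a pair $X\sim\mu$, $Y\sim\nu$ with $\E[Y|X]\leq X$. One exists exactly when $\mu\leq_{cd}\nu$, where $\leq_{cd}$ is the convex-decreasing order (Strassen \cite{Strassen}). Among these couplings Nutz and Stebegg \cite{NS} singled out the \emph{increasing} coupling $\pi_I$, which sends each left tail of $\mu$ to its \emph{shadow} in $\nu$ and solves a class of constrained transport problems. This note concerns the explicit description of $\pi_I$ due to Bayraktar, Deng and Norgilas \cite{BDN}.

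\textbf{Literature Review.} If $\mu$ and $\nu$ have the same mean, $\pi_I$ is the left-curtain coupling of Beiglb\"ock and Juillet \cite{BJ}, who showed that it lives on two graphs when $\mu$ has no atoms. Henry-Labord\`ere and Touzi \cite{HT} computed the graphs under regularity assumptions. Hobson and Norgilas allowed atoms by using the quantile level as the variable, first through an approximation \cite{HN19} and then constructively \cite{HN22}. The construction in \cite{HN22} starts from the convex hull formula for the shadow of Beiglb\"ock, Hobson and Norgilas \cite{BHN}. Its hard part is to show that the second marginal is $\nu$, which is done after a detailed study of the regularity of the contact points and of the slope of the hull.

The proof in \cite{BDN} builds on this result. It establishes the hull formula and associativity for supermartingale shadows, finds a regime-switching point, and shows that the supports of the remaining masses are separated. It then splits the martingale part into irreducible components, applies \cite{HN22} to each, and pastes the pieces together.

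A second route to two-point kernels is that of Beiglb\"ock and Juillet \cite{BJshadow}, extended to supermartingales in \cite{BDNdec}. There a curve of shadows is differentiated, and the derivative is identified with Kellerer's hitting kernel \cite{Kellerer} for a decreasing family of closed sets. That route rests on the associativity and stability of shadows and on a reduction to atomic measures.

\textbf{Our contribution.} We give an elementary proof of the following result, which is \cite[Theorem 1.1]{BDN}. Equip $(0,1)^2$ with Lebesgue measure $\Prob$, let $U,V$ be the two coordinates, and put $\sF_1=\sigma(U)$ and $\sF_2=\sigma(U,V)$.

\begin{thm}\label{thm:main}
Suppose $\mu\leq_{cd}\nu$, and let $G$ be any quantile function of $\mu$. There are a number $u^*\in[0,1]$, Borel functions $R,S$ on $\sI=(0,u^*]\cap(0,1)$ and a function $T$ on $\hat\sI=(u^*,1)$ with the following properties.
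\begin{enumerate}
\item[(i)] $R\leq G\leq S$, the function $S$ is non-decreasing, and $R(u')\notin(R(u),S(u))$ whenever $u<u'$ lie in $\sI$.
\item[(ii)] $T<G$, the function $T$ is non-increasing, and $T(u')\notin(R(u),S(u))$ whenever $u\in\sI$ and $u'\in\hat\sI$.
\item[(iii)] Let $X=G(U)$ and $Y=Y(U,V)$, where
\begin{equation}\label{eq:Y}
Y(u,v)=\begin{cases}
G(u),&u\leq u^*,\ R(u)=S(u),\\
R(u),&u\leq u^*,\ R(u)<S(u),\ v\leq\frac{S(u)-G(u)}{S(u)-R(u)},\\
S(u),&u\leq u^*,\ R(u)<S(u),\ v>\frac{S(u)-G(u)}{S(u)-R(u)},\\
T(u),&u>u^*.
\end{cases}
\end{equation}
Then $(X,Y)$ is an $(\sF_1,\sF_2)$-supermartingale with $\sL(X)=\mu$ and $\sL(Y)=\nu$.
\end{enumerate}
All values of $R,S,T$ are real, with two possible exceptions:
\begin{enumerate}
\item[(a)] $S(u^*)=\infty$, which requires the support of $\nu$ to be unbounded above;
\item[(b)] $R(u_0)=-\infty$ at a single point $u_0$, which requires $G(u_0)<G(u_0+)$.
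\end{enumerate}
At an exceptional point $u$ exactly one of $R(u),S(u)$ is finite, and $Y(u,\cdot)$ is given that value.
\end{thm}

The statement in \cite{BDN} declares the functions real-valued and does not list (a) and (b). These two values have no effect on the coupling, but they have to be allowed. The next proposition shows that we obtain a real-valued triple in every case where one exists.

\begin{prop}\label{prop:sharp}
Each of {\rm(a)} and {\rm(b)} occurs for some $\mu,\nu,G$. If either occurs for the triple constructed below, then no real-valued triple satisfies {\rm(i)--(iii)}, for any choice of $u^*$.
\end{prop}

Here is the idea of the proof. Let $H_u$ be the convex hull of
\[
\sE_u(k)=\int_\R(k-y)^+\nu(dy)-\int_0^u(k-G(s))^+ds,
\]
and let $R(u)$ and $S(u)$ be the points of the contact set $\{H_u=\sE_u\}$ nearest to $G(u)$ on its left and on its right. The regime switches when no contact point is left on the right, and from then on $R$ is called $T$. The contact sets decrease with $u$, which gives (i) and (ii). For (iii), observe that $\sE_u(k)-\int_0^uG$ is concave in $u$. We show that $H_u(k)-\int_0^uG$ is concave in $u$ too, by exhibiting the supergradient $-G(u)-\E[(k-Y(u,V))^+]$. Integrating it over $(0,1)$ gives $\sL(Y)=\nu$.

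The functions $\sE_u$ and their contact points come from \cite{HN22,BDN}, where our lower function is denoted by $Q$. Deriving monotonicity from nested closed sets follows \cite{BJshadow}; see also \cite{BH}. The new step is the supergradient inequality, Lemma \ref{lem:key}, and its use to identify the marginal. It is in the spirit of the envelope theorem \cite{MS}, since a convex hull is an infimum over chords. That description of the hull has also been applied to shadows by Misirpashayev \cite{Mis}, to bound Bermudan option prices. Our proof uses no property of shadows, no irreducible decomposition and no approximation of measures, and it treats all values of $u^*$ at once. Strassen's theorem is not used either.

Section \ref{sec:prelims} contains notation and two standard lemmas on convex functions. Theorem \ref{thm:main} is proved in Section \ref{sec:construction}. In Section \ref{sec:shadow} we check that the coupling obtained is $\pi_I$. The appendix proves Proposition \ref{prop:sharp}, on which nothing else depends.

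\section{Preliminaries}\label{sec:prelims}
\subsection{Measures and convex order}
Write $\sM$ for the finite measures on $\R$ with finite first moment, and $\overline\eta=\int x\,\eta(dx)$. For $\eta,\chi\in\sM$, the relation $\eta\leq_{cd}\chi$ means that $\int f\,d\eta\leq\int f\,d\chi$ for every convex non-increasing $f$. Testing with all convex $f$ defines $\eta\leq_c\chi$, and $\eta\leq\chi$ means that $\chi-\eta\in\sM$. The potential
\[
P_\eta(k)=\int_\R(k-x)^+\eta(dx),\qquad k\in\R,
\]
is convex and non-negative, and tends to $0$ at $-\infty$. Its right derivative is the distribution function of $\eta$, so it determines $\eta$. From $|(k-x)^+-k^+|\leq|x|$ we get
\begin{equation}\label{eq:bounded}
|P_\eta-P_\chi|\leq\int_\R|x|\,(\eta+\chi)(dx)\qquad\text{if }\eta(\R)=\chi(\R).
\end{equation}
The hypothesis $\mu\leq_{cd}\nu$ will be used only through its consequence $P_\mu\leq P_\nu$.

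A quantile function of $\mu$ is a non-decreasing $G:(0,1)\to\R$ with $\sL(G(U))=\mu$. It is integrable, and off a countable set it agrees with the right-continuous version $u\mapsto G(u+)$.

\subsection{Convex hull}
For continuous $f:\R\to[0,\infty)$, let $f^c$ be its greatest convex minorant. It is non-negative and continuous, so the \emph{contact set} $K(f)=\{f=f^c\}$ is closed. A \emph{gap} of a closed set $K\subseteq\R$ is a connected component of $\R\setminus K$.

\begin{lem}\label{lem:hull}
The function $f^c$ is affine on each gap of $K(f)$. If $g:\R\to[0,\infty)$ is convex, then $K(f)\subseteq K(f+g)$.
\end{lem}
\begin{proof}
Let $k\notin K(f)$. Choose a constant $\gamma$ and $a<k<b$ with $f^c<\gamma<f$ on $[a,b]$. Replacing $f^c$ on $[a,b]$ by its chord gives a convex minorant of $f$ which is at least $f^c$, and hence equal to $f^c$. So $f^c$ is affine near each point of a gap, and therefore on the whole gap. The second claim follows from $f^c+g\leq(f+g)^c\leq f+g$.
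\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $K\subseteq\R$ be closed and non-empty. Let $h:\R\to\R$ be continuous, bounded, and convex on each gap of $K$. If $h\leq0$ on $K$, then $h\leq0$ on $\R$.
\end{lem}
\begin{proof}
On a bounded gap, $h$ is at most the larger of its values at the endpoints, which lie in $K$. An unbounded gap is a half-line, and a bounded convex function on a closed half-line is largest at the finite endpoint.
\end{proof}

\section{The geometric construction}\label{sec:construction}
For $u\in[0,1]$ let $\mu_u$ be the image under $G$ of Lebesgue measure on $(0,u)$, and put
\[
\sE_u=P_\nu-P_{\mu_u},\qquad H_u=\sE_u^c,\qquad K_u=K(\sE_u).
\]
These objects do not depend on the version of $G$. We have $\sE_1=P_\nu-P_\mu\geq0$ and
\begin{equation}\label{eq:increment}
\sE_u(k)-\sE_t(k)=\int_u^t(k-G(s))^+ds.
\end{equation}
For $u\leq t$ the right-hand side is non-negative and convex in $k$. By Lemma \ref{lem:hull},
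\begin{equation}\label{eq:nested}
K_t\subseteq K_u\qquad\text{for }u\leq t,
\end{equation}
and the case $t=1$ of \eqref{eq:increment} gives
\begin{equation}\label{eq:sandwich}
0\leq\int_u^1(k-G(s))^+ds\leq H_u(k)\leq P_\nu(k).
\end{equation}
By \eqref{eq:bounded} for the measures $u\nu$ and $\mu_u$, the function $\sE_u$ lies between the two convex functions $(1-u)P_\nu\pm\varepsilon(u)$, where $\varepsilon(u)=u\int|y|\,\nu(dy)+\int_0^u|G(s)|\,ds$. So does its hull:
\begin{equation}\label{eq:close}
|H_u-(1-u)P_\nu|\leq\varepsilon(u).
\end{equation}

\subsection{The supporting functions and the regime-switching point $u^*$}\label{sec:functions}
For every $u\in(0,1)$ define
\[
R(u)=\sup\big(K_u\cap(-\infty,G(u)]\big),\qquad S(u)=\inf\big(K_u\cap[G(u),\infty)\big),
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Either $R(u)=G(u)=S(u)$, or $(R(u),S(u))$ is the gap of $K_u$ containing $G(u)$.

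\begin{lem}\label{lem:R}
The function $R$ is Borel. There is at most one $u$ with $R(u)=-\infty$, and for this $u$ we have $G(u)<S(u)\leq G(u+)$ and $H_u=0$ on $(-\infty,S(u)]$.
\end{lem}
\begin{proof}
For $a\in\R$, we have $R(u)\geq a$ if and only if $\inf(K_u\cap[a,\infty))\leq G(u)$. Both sides of the last inequality are monotone in $u$, so $R$ is Borel.

Suppose $R(u)=-\infty$ and put $z=S(u)>G(u)$. On the gap $(-\infty,z)$ the function $H_u$ is affine, and it tends to $0$ at $-\infty$ by \eqref{eq:sandwich}. Hence it vanishes there. The integral in \eqref{eq:sandwich} is positive for $k>G(u+)$, so $z\leq G(u+)$. In particular $z\in K_u$ and $\sE_u(z)=H_u(z)=0$. For $t>u$ we get $0\leq H_t(z)\leq\sE_t(z)\leq\sE_u(z)=0$. Thus $z\in K_t$ and $z\leq G(t)$, so $R(t)$ is finite.
\end{proof}

Since $G$ is non-decreasing and the sets $K_u$ decrease, $S$ is non-decreasing. Define
\[
u^*=\sup\big(\{0\}\cup\{u\in(0,1):S(u)<\infty\}\big),\qquad T=R\ \text{ on }(u^*,1).
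\]
Then $S$ is finite on $(0,u^*)$ and infinite on $(u^*,1)$.

\begin{lem}\label{lem:monotone}
The function $T$ is real-valued, and properties {\rm(i)} and {\rm(ii)} hold.
\end{lem}
\begin{proof}
If $u<u'$, then $R(u')\in K_u\cup\{-\infty\}$ by \eqref{eq:nested}, so $R(u')\notin(R(u),S(u))$. This completes (i) and proves the last assertion of (ii). If $u>u^*$, then $K_u$ does not meet $[G(u),\infty)$, and $R(u)$ is finite by Lemma \ref{lem:R}. Hence $T(u)=\max K_u<G(u)$, and $T$ is non-increasing by \eqref{eq:nested}.
\end{proof}

\subsection{The second marginal}
Define $Y$ as in Theorem \ref{thm:main}. If $R(u)$ and $S(u)$ are both finite, then $Y(u,V)$ takes values in $\{R(u),S(u)\}$ and has mean $G(u)$. Otherwise $Y(u,V)$ is the finite one of the two. Put
\[
p_u(k)=\E[(k-Y(u,V))^+],\qquad W_u(k)=H_u(k)-\int_0^uG(s)\,ds.
\]

\begin{lem}\label{lem:key}
Let $u,t\in(0,1)$ and suppose $R(u)>-\infty$. Then
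\[
W_t(k)\leq W_u(k)-(t-u)\big(p_u(k)+G(u)\big)\qquad\text{for all }k\in\R.
\]
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:max} to the set $K_u$, which contains $R(u)$, and the continuous function
\[
h=W_t-W_u+(t-u)\big(p_u+G(u)\big).
\]

First, $h$ is bounded. Up to an additive constant it equals
\[
\big[H_t-(1-t)P_\nu\big]-\big[H_u-(1-u)P_\nu\big]+(t-u)\big[p_u-P_\nu\big],
\]
and each bracket is bounded by \eqref{eq:close} or \eqref{eq:bounded}.

Second, $h$ is convex on each gap of $K_u$. Indeed, $H_t$ is convex, $H_u$ is affine on the gap by Lemma \ref{lem:hull}, and $p_u$ is affine on the gap because $Y(u,V)$ takes its values in $K_u$.

Third, let $k\in K_u$. Then $p_u(k)=(k-G(u))^+$: either $k\leq R(u)$ and both sides vanish, or $k\geq S(u)$ and both sides equal $k-G(u)$. Also $H_u(k)=\sE_u(k)$ and $H_t(k)\leq\sE_t(k)$. By \eqref{eq:increment} and the identity $(k-x)^++x=\max\{k,x\}$,
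\[
h(k)\leq\int_u^t\big(\max\{k,G(u)\}-\max\{k,G(s)\}\big)\,ds\leq0.
\]
The last inequality holds for either order of $u$ and $t$, since $G$ is non-decreasing.
\end{proof}

\begin{prop}\label{prop:marginal}
We have $\sL(Y)=\nu$, and
\begin{equation}\label{eq:partial}
\int_0^up_s(k)\,ds=P_\nu(k)-H_u(k),\qquad u\in(0,1),\ k\in\R.
\end{equation}
\end{prop}
\begin{proof}
The function $Y(u,\cdot)$ is determined by $K_u$ and $G(u)$. Passing to the right-continuous version of $G$ therefore changes it for only countably many $u$. So we may assume that $G$ is right-continuous, and then $R$ is finite everywhere by Lemma \ref{lem:R}.

Fix $k$. By Lemma \ref{lem:key}, the function $u\mapsto W_u(k)$ has the supergradient $-p_u(k)-G(u)$ at every $u\in(0,1)$. It is thus concave, and its increments are the integrals of this supergradient. In terms of $H$ this reads
\[
H_a(k)-H_u(k)=\int_a^up_s(k)\,ds,\qquad0<a<u<1.
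\]
As $a\downarrow0$ we have $H_a(k)\to P_\nu(k)$ by \eqref{eq:close}, and \eqref{eq:partial} follows by monotone convergence.

As $u\uparrow1$ the functions $H_u$ decrease to a convex function. The limit is bounded by \eqref{eq:close}, hence constant. It lies between $0$ and $P_\nu$, hence is zero. So \eqref{eq:partial} gives
\[
\E[(k-Y)^+]=\int_0^1p_s(k)\,ds=P_\nu(k),\qquad k\in\R.
\]
Taking right derivatives in $k$, we obtain $\sL(Y)=\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Restrict $R$ and $S$ to $\sI$. Lemma \ref{lem:monotone} gives (i) and (ii). We have $\sL(X)=\mu$, and $\sL(Y)=\nu$ by Proposition \ref{prop:marginal}, so both variables are integrable. Almost surely,
\begin{equation}\label{eq:drift}
\E[Y|\sF_1]=X\ \text{ on }\{U\leq u^*\},\qquad \E[Y|\sF_1]=T(U)<X\ \text{ on }\{U>u^*\}.
\end{equation}
This proves (iii). By Lemma \ref{lem:R} and the definition of $u^*$, the only values that can be infinite are $S(u^*)$ and the one described in (b).

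It remains to make $S(u^*)$ finite when $u^*\in(0,1)$ and $\nu((m,\infty))=0$ for some $m\in\R$. For each $u<u^*$ the variable $Y(u,V)$ equals $S(u)$ with positive probability. Hence $S\leq m$ almost everywhere on $(0,u^*)$, and by monotonicity everywhere on $(0,u^*)$. If $S(u^*)=\infty$, redefine it as $\max\{m,G(u^*)\}$. Then $S$ is still non-decreasing and at least $G$, the interval $(R(u^*),S(u^*))$ has shrunk, and $Y$ has changed on a null set. So (i)--(iii) persist.\qed

\section{The shadow measure and $\pi_I$}\label{sec:shadow}
For $\eta\leq\mu$, the shadow $\Sh^\nu(\eta)$ is the $\leq_{cd}$-least element of $\{\theta\in\sM:\eta\leq_{cd}\theta\leq\nu\}$. The coupling $\pi_I$ is defined by requiring that, for every $x$, its restriction to $(-\infty,x]\times\R$ has second marginal $\Sh^\nu(\mu|_{(-\infty,x]})$; see \cite[Section 6]{NS}. The same definitions with $\leq_c$ in place of $\leq_{cd}$ give the left-curtain coupling \cite{BJ}.

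We now recover the description of $\pi_I$ given in \cite{BDN}. Two classical facts about $\eta,\chi\in\sM$ of equal mass are needed (see \cite[Chapter 2]{FS}). First, $\eta\leq_{cd}\chi$ if and only if $P_\eta\leq P_\chi$. Second, when $\overline\eta=\overline\chi$, these conditions are equivalent to $\eta\leq_c\chi$.

\begin{cor}\label{cor:shadow}
For $u\in[0,1]$ let $\nu_u=\Prob(Y\in\cdot\,,\,U\leq u)$. Then $\nu_u=\Sh^\nu(\mu_u)$ and $\sL(X,Y)=\pi_I$. The point $u^*$ is the largest $u$ with $\overline{\mu_u}=\overline{\nu_u}$. On $\{U\leq u^*\}$ the pair $(X,Y)$ realises the left-curtain coupling of $\mu_{u^*}$ and $\nu_{u^*}$, and on $\{U>u^*\}$ it realises the antitone coupling of $\mu-\mu_{u^*}$ and $\nu-\nu_{u^*}$.
\end{cor}
\begin{proof}
The first claim is trivial for $u\in\{0,1\}$, so let $0<u<1$. We have $\nu_u\leq\nu$, and \eqref{eq:partial} gives $P_{\nu_u}=P_\nu-H_u\geq P_{\mu_u}$. If $\mu_u\leq_{cd}\theta\leq\nu$, then $P_\nu-P_\theta=P_{\nu-\theta}$ is a convex minorant of $\sE_u$. It is therefore at most $H_u$, which means $P_{\nu_u}\leq P_\theta$. Hence $\nu_u=\Sh^\nu(\mu_u)$. For $u=\mu((-\infty,x])$ the events $\{X\leq x\}$ and $\{U\leq u\}$ agree almost surely, so $\sL(X,Y)=\pi_I$.

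The characterisation of $u^*$ follows from \eqref{eq:drift}. For $u\leq u^*$ the first moments of $\mu_u$ and $\nu_u$ agree, so $\nu_u$ is also the $\leq_c$-least $\theta$ with $\mu_u\leq_c\theta\leq\nu_{u^*}$. This is the left-curtain property. On $\{U>u^*\}$ we have $(X,Y)=(G(U),T(U))$ with $G$ non-decreasing and $T$ non-increasing, which is the antitone coupling.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Suppose that a real-valued triple $(\tilde R,\tilde S,\tilde T)$ satisfies (i)--(iii), with switching point $\tilde u$ and terminal variable $\tilde Y$. We show that neither exception can occur.

\textit{Exception} (a). Here the support of $\nu$ is unbounded above, and $u^*<1$, so that $\overline\nu<\overline\mu$. The last inequality forces $\tilde u<1$. On $\{U\leq\tilde u\}$, if this set is non-empty, $\tilde Y\leq\tilde S(\tilde u)$. On $\{U>\tilde u\}$, property (ii) gives $\tilde Y\leq G(\tilde u+)<\infty$. So $\tilde Y$ is bounded above, a contradiction.

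\textit{Exception} (b). Put $z=S(u_0)\in(G(u_0),G(u_0+)]$. By \eqref{eq:increment}, $\sE_1=\sE_{u_0}$ on $(-\infty,z]$. Since $(-\infty,z)$ is a gap of $K_{u_0}$, Lemma \ref{lem:R} shows that $\sE_1>0$ on $(-\infty,z)$ and $\sE_1(z)=0$. Let
\[
d_u(k)=\E[(k-\tilde Y(u,V))^+]-(k-G(u))^+.
\]
Then $d_u\geq0$ by Jensen's inequality, and $\int_0^1d_u(k)\,du=\sE_1(k)$. Thus $d_u(z)=0$ for almost every $u$. Since $G\geq z$ on $(u_0,1)$, it follows that $\tilde Y\geq z$ almost surely on $\{U>u_0\}$. It also follows that $u_0\leq\tilde u$, because $d_u(z)=G(u)-\tilde T(u)>0$ for $\tilde u<u<u_0$.

Now let $r=\tilde R(u_0)\leq G(u_0)<z$. For almost every $u>u_0$ both terms of $d_u(r)$ vanish. For $u<u_0$ we have $r\notin(\tilde R(u),\tilde S(u))$, so again $d_u(r)=0$. Hence $\sE_1(r)=0$, a contradiction.

\textit{Examples.} Let $\mu=\delta_0$ and let $\nu$ be Gaussian with mean $-1$ and variance $1$. The argument for (a) shows that there is no real-valued triple. As $G$ is continuous, (a) occurs.

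Next let $\mu=\frac12(\delta_{-1}+\delta_0)$, $\nu(dy)=\frac12e^yI_{\{y<0\}}dy+\frac12\delta_0(dy)$ and $G(\frac12)=-1$. Then $\mu\leq_c\nu$, and $\sE_{1/2}(k)=\frac12(e^k-(k+1)^+)$ for $k\leq0$. This is positive for $k<0$, vanishes at $0$ and tends to $0$ at $-\infty$. So $H_{1/2}=0<\sE_{1/2}$ on $(-\infty,0)$, and $R(\frac12)=-\infty$.
\end{proof}

\end{document}
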